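# The zero-diagonal minimum permanent for n ≥ 20, and the conjectures of Foregger and Merris

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every $n\ge20$ the permanent on doubly stochastic matrices with zero diagonal is minimized only by the matrix with constant off-diagonal entries. We also prove Foregger's conjecture on permanents of powers and Merris's conjecture on permanental minors, both in every order.

## 1. Introduction

Let $\Omega_n$ be the set of $n\times n$ doubly stochastic matrices, $n\ge2$. Let $J$ have all entries $1/n$, and put $d_n=\operatorname{per}J=n!/n^n$. We write $\|\cdot\|$ for the Euclidean or Frobenius norm, and $A(i|j)$ for $A$ with row $i$ and column $j$ deleted. We treat three problems from Minc's catalogue [1, 2].

**The zero-diagonal problem.** Let $D\in\Omega_n$ have zero diagonal and all other entries $1/(n-1)$. The derangement analogue of van der Waerden's conjecture says that $D$ is the unique minimizer of the permanent among zero-diagonal matrices in $\Omega_n$. London and Minc [3] proved this for $n\le4$, and I know of no larger order that has been settled.

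The conjectured minimum is $d_n(1+\frac1{2n}+O(n^{-2}))$. The lower bounds of Knopp and Sinkhorn [4] and of Lavi [5] give only $d_n(1+O(n^{-2}))$. Gurvits and Leake [6] discuss the current state of minimization on faces of $\Omega_n$.

**Theorem 1.** *If $n\ge20$ and $A\in\Omega_n$ has zero diagonal, then*
$$\operatorname{per}A\ \ge\ \operatorname{per}D=\frac{n!}{(n-1)^n}\sum_{j=0}^n\frac{(-1)^j}{j!},$$
*with equality only for $A=D$.*

The orders $5\le n\le19$ are not settled here.

**Foregger's conjecture** (1978, see [1]) says that for each $n$ there is an integer $k>1$ with $\operatorname{per}(A^k)\le\operatorname{per}A$ for all $A\in\Omega_n$. Chang [7] proved it for $n=3$. Melnykova [8] obtained an exponent that also depends on a lower bound for the nonzero entries of $A$. We prove a stronger form of the full conjecture.

**Theorem 2.** *For every $n$ there is $k_0(n)$ such that $\operatorname{per}(A^kC)\le\operatorname{per}A$ for all $A,C\in\Omega_n$ and all $k\ge k_0(n)$.*

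The proof uses compactness and gives no explicit $k_0(n)$.

**Merris's conjecture** [9] (1973) says that $\min_j\sum_i\operatorname{per}A(i|j)\le n\operatorname{per}A$ on $\Omega_n$. It was known for special classes, such as positive semidefinite matrices, and for $n\le4$. Order four was recently settled by a computer certificate in [10], which also reviews the earlier work. The version with an average over $j$ in place of the minimum is false [11]. The conjecture is the case $x_i=1/n$ of our third result.

**Theorem 3.** *For every nonnegative $n\times n$ matrix $A$ with row sums one and every probability vector $x$,*
$$\min_j\sum_i x_i\operatorname{per}A(i|j)\le\operatorname{per}A .$$

**Method.** Lavi [5] proved the Marcus–Minc conjecture by comparing two quadratic estimates. One is the global bound [5, Theorem 1.2], which implies
$$\operatorname{per}A\ge d_n\exp\!\big(\|A-J\|^2/(2n)\big)\qquad(A\in\Omega_n).\tag{1}$$
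The other controls the expansion of the permanent about $J$ by means of an isotropic tensor.

For Theorem 1 we use the same tensor to control the expansion about $D$. The constant $1/(2n)$ in (1) is too small for this problem. We therefore show that the permanent outside a sphere about $J$ is bounded below by its minimum on that sphere, and we estimate this minimum directly.

For Theorem 2 we carry out Lavi's comparison at every block-uniform matrix. Theorem 3 comes from the two-row forms used in the reduction to a sphere.

Besides (1) and textbook facts, we use two classical results.

- **Alexandrov's inequality** (see [12]). Let $q(u,v)$ be the permanent of the matrix with rows $u,v$ and $n-2$ fixed nonnegative rows. Then $q(v,y)^2\ge q(v,v)q(y,y)$ for all real $v$ and all $y\ge0$.
- **Banach's theorem** [13]. A symmetric multilinear form $\Lambda$ on a real Euclidean space has norm $\max_{\|y\|=1}|\Lambda(y,\dots,y)|$.

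## 2. Two consequences of Alexandrov's inequality

Let $A\ge0$ have rows $a_1,\dots,a_n$ and positive permanent. Put
$$M_{ij}=\frac{\operatorname{per}A(i|j)}{\operatorname{per}A},\qquad N_{ik}=\sum_jM_{ij}a_{kj}.$$
Laplace expansion gives $N_{ii}=1$. For $i\ne k$, let $q_{ik}(u,v)$ be the permanent of $A$ with rows $i,k$ replaced by $u,v$, divided by $\operatorname{per}A$. This symmetric bilinear form satisfies
$$q_{ik}(a_i,a_k)=1,\qquad q_{ik}(a_k,a_k)=N_{ik},\qquad q_{ik}(a_i,a_i)=N_{ki}.$$
In particular, $N_{ik}N_{ki}\le1$.

**Proof of Theorem 3.** By continuity we may assume that $A$ and $x$ are positive. Put $w_i=\sum_jM_{ij}>0$. For $i\neq k$ we have $q_{ik}(a_k,\mathbf 1)=w_i$ and $q_{ik}(a_i,\mathbf 1)=w_k$. Hence $v=w_ia_i-w_ka_k$ satisfies $q_{ik}(v,\mathbf 1)=0$. Since $q_{ik}(\mathbf 1,\mathbf 1)>0$, Alexandrov's inequality gives $q_{ik}(v,v)\le0$, that is,
$$w_k^2N_{ik}+w_i^2N_{ki}\le2w_iw_k .$$
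This also holds for $i=k$, and the same weights $w$ serve for all pairs. Multiply by $x_ix_k/2$ and sum over $i,k$:
$$\sum_kx_kw_k^2\sum_ix_iN_{ik}\le\Big(\sum_kx_kw_k\Big)^2\le\sum_kx_kw_k^2 .$$
So for some $k$,
$$1\ge\sum_ix_iN_{ik}=\sum_ja_{kj}\sum_ix_iM_{ij}\ge\min_j\sum_ix_iM_{ij}.\qquad\blacksquare$$

The next proof applies the Marcus–Newman–London–Egorychev argument (see [12]) to the exterior of a ball.

**Lemma 4.** *If $A_0\in\Omega_n$ and $\|A_0-J\|\ge\rho>0$, then some $A\in\Omega_n$ has $\|A-J\|=\rho$ and $\operatorname{per}A\le\operatorname{per}A_0$.*

**Proof.** Among the minimizers of the permanent on the compact set $\{A\in\Omega_n:\|A-J\|\ge\rho\}$, choose $A$ nearest to $J$. Suppose that $\|A-J\|>\rho$.

Then $A$ is a local minimizer on $\Omega_n$, so it minimizes the linear function $C\mapsto\sum M_{ij}c_{ij}$ on $\Omega_n$. By linear programming duality there are vectors $\lambda,\nu$ with
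$$M_{ij}\ge1+\lambda_i-\nu_j,\quad\text{with equality when }a_{ij}>0.$$
Laplace expansion along rows and columns gives $\lambda=A\nu$ and $\nu=A^T\lambda$. Therefore
$$\sum_{i,j}a_{ij}(\lambda_i-\nu_j)^2=\|\lambda\|^2+\|\nu\|^2-2\lambda^TA\nu=0.$$
Thus the level sets of $\lambda$ and $\nu$ split $A$ into square doubly stochastic blocks.

If there were two or more blocks, we could choose $i,j$ in different blocks with $\lambda_i>\nu_j$. Then $M_{ij}=0$, contradicting $M_{ij}\ge1+\lambda_i-\nu_j$. So all the $\lambda_i$ and $\nu_j$ are equal, and every $M_{ij}\ge1$. Hence every $N_{ik}\ge1$, and $N_{ik}N_{ki}\le1$ forces $N_{ik}=1$.

Since $A\ne J$, it has rows $a_i\ne a_k$. Replace them by $(1-t)a_i+ta_k$ and $ta_i+(1-t)a_k$. The permanent is multiplied by $(1-t)^2+t^2+2t(1-t)=1$. For small $t>0$ the distance to $J$ decreases but still exceeds $\rho$. This contradicts the choice of $A$. ∎

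## 3. Subpermanent sums of centered matrices

Call a real matrix *centered* if all its row and column sums vanish. Let $H=\mathbf 1^\perp\subset\mathbb R^n$, and let $\sigma_k(B)$ be the sum of all $k\times k$ subpermanents of $B$. For centered $B$ we have $\sigma_1(B)=0$, so expanding the permanent gives
$$f(B):=\frac{\operatorname{per}(J+B)}{d_n}-1=\sum_{k=2}^nc_k\sigma_k(B),\qquad c_k=\prod_{i=0}^{k-1}\Big(1-\frac in\Big)^{-1}.$$
Throughout this section $B$ is centered and $r=\|B\|$.

Let $e_k$ and $p_k$ be the elementary symmetric polynomials and power sums in $x_1,\dots,x_n$. Then $\sigma_k(B)=e_k(\partial)\,e_k(Bx)$, where $\partial_j=\partial/\partial x_j$. Define
$$\tilde e_k(x)=[t^k]\prod_j(1+tx_j)e^{-tx_j}.$$
The difference $\tilde e_k-e_k$ is divisible by $p_1$. Also $p_1(Bx)=0$, and $p_1(\partial)$ annihilates every polynomial in $Bx$. Hence
$$\sigma_k(B)=\tilde e_k(\partial)\,e_k(Bx)=\tilde e_k(\partial)\,\tilde e_k(Bx).\tag{2}$$

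Put
$$R_i=\sum_jb_{ij}^2,\quad C_j=\sum_ib_{ij}^2,\quad V=\sum_iR_i^2+\sum_jC_j^2,\quad W=\sum_{i,j}b_{ij}^4.$$
Since $\tilde e_2=-p_2/2$, $\tilde e_3=p_3/3$ and $\tilde e_4=p_2^2/8-p_4/4$, differentiation in (2) gives
$$\sigma_2=\frac{r^2}2,\qquad\sigma_3=\frac23\sum_{i,j}b_{ij}^3,\qquad\sigma_4=\frac{r^4}8+\frac14\|B^TB\|^2-\frac34V+\frac32W.\tag{3}$$

For general $k$, Han and Niles-Weed [14] proved $c_k|\sigma_k(B)|\le(8e^2r)^k$, also for complex $B$. We need much smaller constants. The use of Banach's theorem below follows their work, and the Cauchy estimate is due to Roos (see [14]).

**Lemma 5.** *For $4\le k\le n$,*
$$|\sigma_k(B)|\le\tfrac1{10}(1.5\,r)^k\qquad\text{and}\qquad c_k|\sigma_k(B)|\le\tfrac13(2.02\,r)^k .$$

**Proof.** Put
$$\varphi(t)=1+\sum_{m\ge2}\frac{m-1}{m!}t^m,\qquad P_k(x)=[t^k]\prod_j\varphi(tx_j).$$
The coefficients of $P_k$ are the absolute values of those of $\tilde e_k$. Let $K_k$ be the maximum of $P_k$ on nonnegative unit vectors, and set $L_k=k!K_k^2$. Let $m_k$ be the maximum of $|e_k|$ on unit vectors of $H$. Since $e_k=\tilde e_k$ on $H$, we have $m_k\le K_k$.

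The columns of $B$ lie in $H$. For a multi-index with $|\alpha|=k$, Banach's theorem therefore gives $|\partial^\alpha e_k(Bx)|\le k!\,m_k\prod_jC_j^{\alpha_j/2}$. By (2),
$$|\sigma_k(B)|\le k!\,m_kK_kr^k\le L_kr^k.\tag{4}$$

*A recurrence for $L_k$.* Since $t\varphi'(t)=t^2e^t$,
$$kP_k(x)=\sum_jx_j^2\sum_{a+b=k-2}\frac{x_j^a}{a!}\,P_b(x)\big|_{x_j=0}.$$
By homogeneity, Cauchy–Schwarz and the binomial theorem,
$$kK_k\le\max_{u^2+v^2=1}\sum_{a+b=k-2}\sqrt{\frac{L_b}{a!}}\,\frac{u^av^b}{\sqrt{a!\,b!}}\le\Big(\frac1{(k-2)!}\sum_{a+b=k-2}\frac{L_b}{a!}\Big)^{1/2}.$$
Hence
$$L_k\le\frac{k-1}k\sum_{a=0}^{k-2}\frac{L_{k-2-a}}{a!}.\tag{5}$$

We have $P_0=1$, $P_1=0$, $P_2=p_2/2$, $P_3=p_3/3$ and $P_4=p_2^2/8$. So $L_0,\dots,L_4$ equal $1,0,\frac12,\frac23,\frac38$. On nonnegative unit vectors,
$$P_5=\sum_jx_j^2\Big(\frac{x_j}6-\frac{2x_j^3}{15}\Big)\le\frac19\sqrt{\frac5{12}},$$
so $L_5\le50/81$. By (5), $L_6\le10/9$.

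Thus $L_k\le\ell_k:=\frac1{10}(3/2)^k$ for $k=4,5,6$, and also for $k=1$. For $k=0,2,3$ the excess $L_k-\ell_k$ is at most $0.9$, $0.275$, $0.33$, respectively. For $k\ge7$ we have $\ell_k>1.7$, so induction in (5) gives
$$L_k\le\frac49e^{2/3}\ell_k+\frac{0.33}{2!}+\frac{0.275}{3!}+\frac{0.9}{5!}<0.866\,\ell_k+0.22<\ell_k .$$
With (4), this proves the first bound.

*The second bound.* For a unit vector $y\in H$ and complex $z$, the AM–GM inequality gives $\prod_i|1+zy_i|^2\le(1+|z|^2/n)^n$. Cauchy's estimate on the circle $|z|^2=nk/(n-k)$ yields
$$m_k^2\le k^{-k}(1-k/n)^{-(n-k)}.$$
For $k=n$, let $|z|\to\infty$ and read $0^0=1$. Also
$$c_k\le\exp\Big(-\int_0^k\log(1-u/n)\,du\Big)=e^k(1-k/n)^{n-k}.$$
So $c_km_k^2\le(e/k)^k$. Since $n\ge k$, we also have $c_kk!\le k^k$. Therefore
$$(c_kk!\,m_kK_k)^2=(c_km_k^2)(c_kk!)L_k\le e^kL_k\le\tfrac1{10}(3e/2)^k .$$
Now use (4) and $\sqrt{3e/2}<2.02$. ∎

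## 4. Proof of Theorem 1

Let $n\ge20$, and put $h=1/(n-1)$ and $Q=I-J$. Then $D=J-hQ$. If $A\in\Omega_n$ has zero diagonal, then $X=A-D$ is centered and has zero diagonal. So $X$ is orthogonal to $Q$, and
$$\|A-J\|^2=h+\|X\|^2.\tag{6}$$

Each $c_k$ decreases with $n$. Evaluating at $n=20$ gives $c_k\le\bar c_k$, where:

| $k$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|
| $\bar c_k$ | 1.17 | 1.38 | 1.72 | 2.30 | 3.28 | 5.05 | 8.41 |

Define numbers $t_k$ by
$$\sum_{k\ge0}t_ks^k=(1-s)^ne^{ns/(1-s)}=\exp\Big(n\sum_{j\ge2}\frac{j-1}js^j\Big).\tag{7}$$
Each $t_k$ is a polynomial in $n$ of degree at most $k/2$ with nonnegative coefficients. In particular,
$$t_2=\frac n2,\qquad t_3=\frac{2n}3,\qquad t_4=\frac{n(n+6)}8.$$
Expanding $\operatorname{per}(sI+(1-s)J)$ gives $1+f(sQ)=\sum_{j=0}^n(ns)^j(1-s)^{n-j}/j!$. This agrees with (7) through degree $n$, so
$$c_k\sigma_k(Q)=t_k\qquad(2\le k\le n).$$

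### Step 1. Every $A\in\Omega_n$ with $\|A-J\|^2\ge1.3h$ has $\operatorname{per}A>\operatorname{per}D$

By Lemma 4 we may assume that $B=A-J$ has $r^2=\|B\|^2=1.3h$.

*Degrees at most four.* As in [5], Cauchy–Schwarz gives $\sum_ja_{ij}^3\ge(\sum_ja_{ij}^2)^2$. Equivalently, $\sum_jb_{ij}^3\ge R_i^2-R_i/n$. Sum over $i$ and average with the same inequality for columns. By (3),
$$\sigma_3(B)\ge\frac V3-\frac{2r^2}{3n}.$$
The diagonals of $B^TB$ and $BB^T$ show that $\|B^TB\|^2=\|BB^T\|^2\ge V/2$. Also $V\le r^4+W$, because two distinct positions cannot share both a row and a column. Since $c_3\ge\frac{17}{20}c_4$, formula (3) gives
$$\frac{c_3V}3+c_4\sigma_4(B)\ge c_4\Big(\frac{r^4}8-\frac{41}{120}V+\frac32W\Big)\ge-\frac{13}{60}c_4r^4\ge-0.3\,r^4 .$$

*Higher degrees.* Use the first bound of Lemma 5 for $5\le k\le9$ and the second for $k\ge10$. We obtain
$$f(B)\ge\kappa r^2-0.3\,r^4-\tau(r),$$
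where
$$\kappa=\frac{c_2}2-\frac{2c_3}{3n}=\frac12-\frac{n+6}{6(n-1)(n-2)}>0.487$$
and
$$\tau(r)=\frac1{10}\sum_{k=5}^9\bar c_k(1.5r)^k+\frac{(2.02r)^{10}}{3(1-2.02r)} .$$
Both $r^4/h$ and $\tau(r)/h$ decrease with $n$. At $n=20$ we have $r<0.2616$ and $\tau(r)<0.00338+0.00121$. So for all $n\ge20$,
$$f(B)/h\ge1.3\kappa-0.027-0.088.\tag{8}$$

*The value at $D$.* Direct calculation gives $t_2h^2-t_3h^3=\kappa h+\frac{2nh^3}{3(n-2)}$. Hence
$$f(-hQ)/h\le\kappa+\frac{2nh^2}{3(n-2)}+\sum_{k\ge4}t_kh^{k-1}.$$
The last two terms decrease with $n$, since $n/(n-2)$, $nh$ and $h$ do. At $n=20$, formula (7) gives $\sum_{k\ge4}t_k19^{-k}<0.0006$. Therefore
$$f(-hQ)/h<\kappa+0.014.\tag{9}$$
Since $0.3\kappa>0.146>0.027+0.088+0.014$, inequalities (8) and (9) prove Step 1.

### Step 2. Zero-diagonal matrices near $D$

Let $A=D+X\in\Omega_n$ have zero diagonal, with $\xi:=\|X\|\le\xi_0:=\sqrt{0.3h}$. We show that
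$$\operatorname{per}A-\operatorname{per}D\ge d_n\xi^2/5.\tag{10}$$
Put $B=-hQ+X$ and $\Delta_k=\sigma_k(B)-\sigma_k(-hQ)$.

*Degrees two and three.* By (3) and (6), $\Delta_2=\xi^2/2$. The off-diagonal entries of $-hQ$ all equal $h/n$. Those of $X$ sum to zero and are at least $-h$. Hence
$$\Delta_3=\frac23\Big(\frac{3h}n\xi^2+\sum_{i,j}X_{ij}^3\Big)\ge-\frac23h\xi^2 .$$

*Degree four.* In passing from $-hQ$ to $B$, the quantities in (3) change as follows.

- $r^4$ increases by $2h\xi^2+\xi^4$.
- $\|B^TB\|^2$ does not decrease. Indeed $B$ has rank at most $n-1$, so $\|B^TB\|^2\ge h\|B\|^4\ge h^3$, which is the value at $-hQ$.
- $W$ does not decrease, by convexity applied to the off-diagonal entries.
- Each $R_i$ changes from $h/n$ to $h/n+\sum_jX_{ij}^2$, and likewise for columns. So $V$ increases by at most $4h\xi^2/n+2\xi^4$.

Thus
$$\Delta_4\ge\Big(\frac14-\frac3n\Big)h\xi^2-\frac{11}8\xi^4\ge-\frac{11}8\xi^4 .$$

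*Degrees $5\le k\le n$.* Here we use Lavi's tensor [5, Section 3]. With $u_1,\dots,u_n$ the standard basis, put
$$w=\frac1{\sqrt{k!}}\sum_{i_1,\dots,i_k\text{ distinct}}Qu_{i_1}\otimes\cdots\otimes Qu_{i_k}\in H^{\otimes k}.$$
This tensor is symmetric, and $\sigma_k(Y)=\langle w,Y^{\otimes k}w\rangle$ for every centered $Y$. In particular, $c_k\|w\|^2=c_k\sigma_k(Q)=t_k$.

For an operator $T$ on $H$, let $T_{(l)}$ denote $T$ acting on the $l$th factor. The functional $T\mapsto\langle w,T_{(l)}w\rangle$ is invariant under conjugation by coordinate permutations. The only operators on $H$ that commute with all these permutations are scalars. Therefore
$$\langle w,T_{(l)}w\rangle=h\|w\|^2\operatorname{tr}T.\tag{11}$$

Since $Q$ is the identity on $H$ and $w$ is symmetric,
$$\Delta_k=\sum_{j=1}^k\binom kj(-h)^{k-j}\langle w,X_{(1)}\cdots X_{(j)}w\rangle .$$
The term $j=1$ vanishes by (11), because $\operatorname{tr}X=0$. For $j\ge2$, apply (11) to $XX^T$ and $X^TX$, and bound the operator norm of $X$ by $\xi$:
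$$|\langle w,X_{(1)}\cdots X_{(j)}w\rangle|\le\|X^T_{(1)}w\|\,\xi^{j-2}\,\|X_{(2)}w\|=h\|w\|^2\xi^j .$$
With $s=h+\xi_0$, it follows that
$$c_k|\Delta_k|\le ht_k\frac{\xi^2}{\xi_0^2}s^k=\frac{\xi^2}{0.3}\,t_ks^k .$$

Both $s$ and $ns^2$ decrease with $n$, and hence so does each $t_ks^k$. At $n=20$ we have $s<0.18$, and (7) gives
$$\sum_{k\ge5}t_k(0.18)^k<1.5239-1.4699=0.054 .$$
Adding the estimates for all degrees,
$$f(B)-f(-hQ)\ge\xi^2\Big(\frac12-\frac23\cdot\frac{1.17}{19}-\frac{11}8\cdot\frac{1.38\cdot0.3}{19}-0.18\Big)\ge\frac{\xi^2}5 .$$
This proves (10).

By (6), every zero-diagonal matrix in $\Omega_n$ is covered by Step 1 or Step 2. Finally, $\operatorname{per}D$ is $h^n$ times the number of derangements of $n$ points. Theorem 1 follows. ∎

## 5. Proof of Theorem 2

It suffices to prove a local statement.

**Claim.** *Every $A_0\in\Omega_n$ has a neighbourhood $U$ in $\Omega_n$ and an exponent $N\ge1$ such that $\operatorname{per}(A^NC)\le\operatorname{per}A$ for all $A\in U$ and $C\in\Omega_n$.*

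Indeed, finitely many such neighbourhoods cover $\Omega_n$. Take $k_0$ to be the largest of their exponents, and write $A^kC=A^N(A^{k-N}C)$.

We use repeatedly that doubly stochastic matrices are Euclidean contractions. The constants $K$, $K'$ and those implied by $O(\cdot)$ depend only on $n$.

**Block structure.** After a simultaneous permutation of rows and columns, $A_0$ is a direct sum of irreducible doubly stochastic matrices. Let $S_1,\dots,S_m$ be all their cyclic classes, and put $n_b=|S_b|$. By Perron–Frobenius theory, there is a permutation $\pi$ with $n_{\pi(b)}=n_b$ such that $A_0$ is supported on
$$\Sigma=\bigcup_bS_b\times S_{\pi(b)}.$$
Moreover, if $p$ is the order of $\pi$, then $A_0^{pt}\to E$ as $t\to\infty$. Here $E$ is the orthogonal projection with entries $1/n_b$ on $S_b\times S_b$ and zeros elsewhere.

Let $\Omega'$ consist of the matrices in $\Omega_n$ supported on $\Sigma$. Let $F\in\Omega'$ be the matrix that is constant on each block $S_b\times S_{\pi(b)}$, and put $\delta=\operatorname{per}F=\prod_bd_{n_b}$. Applying (1) to each block gives
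$$\operatorname{per}A'\ge\delta\Big(1+\frac{\|A'-F\|^2}{2n}\Big)\qquad(A'\in\Omega').\tag{12}$$

**An upper bound.** Let $\chi_b$ be the indicator row vector of $S_b$. For $G\in\Omega_n$ put
$$v(G)=\sum_b\big(n_b-\|\chi_bG\|^2\big)\ge0.$$
We show that for all $G,C\in\Omega_n$,
$$\operatorname{per}(GC)\le\delta\Big(1-\frac{v(G)}{n^3}\Big)+K\|(I-E)G\|^2.\tag{13}$$

Write $GC=EGC+Z$, so that $\|Z\|\le\|(I-E)G\|$. Within each $S_b$, the rows of $EGC$ are equal and the rows of $Z$ sum to zero. So the term of $\operatorname{per}(EGC+Z)$ that is linear in $Z$ vanishes. Hence
$$\operatorname{per}(GC)\le\operatorname{per}(EGC)+K\|Z\|^2.$$

Now let each column $j$ independently choose a label $b$ with probability $(\chi_bGC)_j$. Let $Y_b$ count the columns with label $b$. Grouping permutations by the labels they induce gives
$$\operatorname{per}(EGC)=\delta\,\Pr(Y_b=n_b\text{ for all }b).$$
The variable $Y_b$ has mean $n_b$ and variance $n_b-\|\chi_bGC\|^2\ge n_b-\|\chi_bG\|^2$. Therefore
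$$v(G)\le\mathbb E\sum_b(Y_b-n_b)^2\le n^3\Pr(Y_b\ne n_b\text{ for some }b).$$
This proves (13).

**Case 1: $A_0\ne F$.** By (12), $\operatorname{per}A_0>\delta$. Since $(I-E)A_0^{pt}\to0$, we can choose $N$ with
$$\delta+K\|(I-E)A_0^N\|^2<\operatorname{per}A_0.$$
This strict inequality persists in a neighbourhood of $A_0$, and (13) gives the Claim.

**Case 2: $A_0=F$.** For $A\in\Omega_n$ near $F$, put
$$\eta=\|A-F\|,\qquad\varepsilon=\sum_{(i,j)\notin\Sigma}a_{ij}.$$
In a Birkhoff decomposition of $A$, the permutation matrices outside $\Omega'$ have total weight at most $\varepsilon$. So some $A'\in\Omega'$ has $\|A-A'\|=O(\varepsilon)$. By (12),
$$\operatorname{per}A\ge\delta\Big(1+\frac{\eta^2}{2n}\Big)-O(\varepsilon).\tag{14}$$

Since $(I-E)F=0$ and $A'E=F$, we have $\|(I-E)A\|\le\eta$ and $\|(I-E)AE\|=O(\varepsilon)$. Also
$$(I-E)A^2=\big((I-E)A\big)^2+(I-E)AEA.$$
Hence, uniformly in $N\ge2$,
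$$\|(I-E)A^N\|^2\le\|(I-E)A^2\|^2=O(\eta^4+\varepsilon).\tag{15}$$

Next, every row vector $x$ satisfies
$$\|x\|^2-\|xA\|^2=\sum_{i,j}a_{ij}\big(x_i-(xA)_j\big)^2.\tag{16}$$
Fix $N$. If $A$ is close enough to $F$, then $\chi_bA^t$ is within $1/4$ of $\chi_bF^t=\chi_{\pi^t(b)}$ in each coordinate, for all $b$ and all $0\le t\le N$. Apply (16) to $x=\chi_bA^t$ with $t<N$. Each pair with $i\in S_{\pi^t(b)}$ and $j\notin S_{\pi^{t+1}(b)}$ contributes at least $a_{ij}/4$. Summing over $b$ and telescoping over $t$ gives
$$v(A^N)\ge N\varepsilon/4.\tag{17}$$

Combining (13), (14), (15) and (17),
$$\operatorname{per}A-\operatorname{per}(A^NC)\ge\frac{\delta\eta^2}{2n}+\frac{\delta N\varepsilon}{4n^3}-K'(\eta^4+\varepsilon),$$
where $K'$ does not depend on $N$. First choose $N\ge2$ with $\delta N\ge4n^3K'$. Then choose $U$ so small that (17) and $K'\eta^2\le\delta/(2n)$ hold on $U$. The right side is then nonnegative. This proves the Claim and Theorem 2. ∎
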